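\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal strong invariance principles for random walks with positively and negatively reinforced steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random walk together with its positively and negatively step-reinforced versions of parameter $p$. Bertenghi and Rosales-Ortiz proved that this triplet has a Gaussian scaling limit when $p<1/2$ and the typical step is centred. We remove both restrictions and determine how closely the triplet can be coupled with its limit. For regularly varying rates $\phi$ between $\log n$ and $n^{1/2-\epsilon}$, an almost sure error $O(\phi(n))$ is attainable if and only if two explicit series converge. The first is the classical moment condition, and the second reveals a new phase transition. Under an exponential moment, the Koml\'os--Major--Tusn\'ady rate $O(\log n)$ holds exactly when $p\le 3/4$, except for symmetric steps of constant length, where the threshold is $7/8$. In particular, it holds for the elephant random walk exactly when the memory parameter is at most $15/16$. The proof combines a coupling on blocks with a correcting drift of finite energy.
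\end{abstract}

\section{Introduction}

The aim of this work is to find the best almost sure Gaussian approximation of random walks with step reinforcement. For independent steps, the answer is due to Koml\'os, Major and Tusn\'ady \cite{KMT} and Major \cite{Major}: the error is $O(\log n)$ under an exponential moment and $o(n^{1/r})$ under a moment of order $r>2$.

Much less is known for walks with memory, even for the \emph{elephant random walk} (ERW) of Sch\"utz and Trimper \cite{ST}. After a first step $\pm1$, which we take symmetric, this walk recalls at each time a uniformly chosen past step, repeats it with probability $q$ and reverses it otherwise. Coletti, Gava and Sch\"utz \cite{CGS} proved a strong invariance principle for $q\le3/4$. The best rate we know of in that range is $n^{\max(1/4,\,2q-1)+o(1)}$, due to Dedecker, Fan, Hu and Merlev\`ede \cite{DFHM}; see also the work of Bai, Hu and Zhang \cite{BHZ} on urns. For $q>3/4$, Zhang \cite{Zhang} approximates the fluctuations with error $o(n^{1/2-\epsilon})$ for some $\epsilon>0$.

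We study two extensions of the ERW. Throughout, $p\in(0,1)$ and $X\in L^2(\PP)$ has mean $m$, second moment $m_2$ and variance $\sigma^2>0$. Let $(X_n)_{n\ge1}$ be copies of $X$. For $n\ge2$, let $\varepsilon_n$ be Bernoulli with parameter $p$ and let $U_n$ be uniform on $\{1,\dots,n-1\}$. All these variables are independent. We write $S_n=X_1+\dots+X_n$ and $\rho=(1-p)/(1+p)$.

\medskip
\textbf{The noise reinforced random walk:} Set $\hat X_1=X_1$ and, for $n\ge2$,
\[
\hat X_n=X_n\ \text{ if }\varepsilon_n=0,\qquad \hat X_n=\hat X_{U_n}\ \text{ if }\varepsilon_n=1 .
\]
Each $\hat X_n$ has the law of $X$. For Rademacher steps, $\hat S_n=\hat X_1+\dots+\hat X_n$ is the ERW with $q=(1+p)/2$. Bertoin \cite{BertoinU} proved a functional central limit theorem for $p<1/2$. For $p>1/2$, the limit
\[
\hat W=\lim_{n\to\infty}n^{-p}(\hat S_n-mn)
\]
exists a.s., and the fluctuations around it are Gaussian \cite{BertoinU,Bertenghi}. We put $\hat W=0$ when $p\le1/2$.

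\medskip
\textbf{The counterbalanced random walk:} Set $\check X_1=X_1$ and, for $n\ge2$,
\[
\check X_n=X_n\ \text{ if }\varepsilon_n=0,\qquad \check X_n=-\check X_{U_n}\ \text{ if }\varepsilon_n=1 .
\]
The walk $\check S_n=\check X_1+\dots+\check X_n$ was introduced by Bertoin \cite{BertoinC}. It has speed $\rho m$ and diffusive fluctuations for every $p$. For Rademacher steps it is the ERW with $q=(1-p)/2$.

\medskip
\textbf{The invariance principles:} Our object is the centred triplet
\[
T_n=(S_n-mn,\ \hat S_n-mn,\ \check S_n-\rho mn),\qquad T^\circ_n=T_n-(0,\hat Wn^p,0).
\]
Bertenghi and Rosales-Ortiz \cite[Theorem 1.1]{BRO} proved its weak convergence, after diffusive rescaling, when $p<1/2$ and $m=0$. Hu and Zhang \cite{HZ} then obtained strong invariance principles for $\hat S$ and $\check S$ separately, with arbitrary $m$. Their error is $o(\sqrt{n\log\log n})$ for $\check S$, and for $\hat S$ when $p<1/2$; they also treat $\hat S$ at $p=1/2$.

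To describe the limit, let $\beta$ be a three-dimensional Brownian motion with covariance matrix
\[
\Sigma=\begin{pmatrix}\sigma^2&(1-p)\sigma^2&(1-p)\sigma^2\\ (1-p)\sigma^2&\sigma^2&\rho\sigma^2\\ (1-p)\sigma^2&\rho\sigma^2&m_2-\rho^2m^2\end{pmatrix}.
\]
Put $(a_1,a_2,a_3)=(0,p,-p)$ and $A=\operatorname{diag}(a_1,a_2,a_3)$. Let $o_i$ be $0$, $1$ or $\infty$ according as $a_i<1/2$, $a_i=1/2$ or $a_i>1/2$. With the convention $\int_b^a=-\int_a^b$, define $G=G(\beta)$ by $G_0=0$ and
\begin{equation}\label{G}
G^i_t=t^{a_i}\int_{o_i}^ts^{-a_i}\dd\beta^i_s
=\beta^i_t-\one_{\{a_i=1/2\}}\sqrt t\,\beta^i_1+a_it^{a_i}\int_{o_i}^ts^{-a_i-1}\beta^i_s\,\dd s .
\end{equation}
In all regimes, $\dd G_t=t^{-1}AG_t\,\dd t+\dd\beta_t$. For $p<1/2$ and $m=0$, the process $G/\sigma$ is the limit found in \cite{BRO}.

We call $\phi$ a \emph{rate} if it is regularly varying at infinity with index $\alpha\in[0,1/2)$ and $\phi(t)/\log t$ is eventually non-decreasing. Our main result identifies the rates that can be attained.

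\begin{thm}\label{main}
Fix $p\in(0,1)$ and a rate $\phi$. Let $\kappa=2$ if $X/\sigma$ has the Rademacher law, and $\kappa=1$ otherwise. Consider the conditions
\begin{gather}
\sum_n\PP(|X|>C\phi(n))<\infty\quad\text{for some }C>0,\tag{M}\label{M}\\
\sum_n\frac1{n^{4\kappa(1-p)}\phi(n)^2}<\infty.\tag{R}\label{R}
\end{gather}
\begin{enumerate}[(i)]
\item If both hold, the triplet and $G$ can be constructed on one probability space so that
\[
T_n^\circ-G_n=O(\phi(n))\quad\text{a.s.}
\]
\item If either fails, then $\limsup_n|T^\circ_n-G_n|/\phi(n)=\infty$ a.s.\ in every such construction.
\end{enumerate}
\end{thm}

Condition \eqref{M} is already needed for independent steps, whereas \eqref{R} comes from the reinforcement. For the usual rates, the theorem reads as follows.

\begin{cor}\label{cor}
Suppose that $\kappa=1$.
\begin{enumerate}[(i)]
\item The error $O(\log n)$ is attainable if and only if $\EE(e^{c|X|})<\infty$ for some $c>0$ and $p\le3/4$.
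\item For $r>2$, the error $o(n^{1/r})$ is attainable if and only if $\EE(|X|^r)<\infty$ and $p<\frac34+\frac1{2r}$.
\item If $X$ has an exponential moment and $p>3/4$, the error $O(n^{2p-3/2}(\log n)^c)$ is attainable if and only if $c>1/2$.
\end{enumerate}
\end{cor}

When $X$ is not Gaussian, $o(\log n)$ is impossible already for the first coordinate, by a theorem of B\'artfai (see \cite{Z2}). If we keep only some of the three walks, \eqref{R} may become weaker. Set
\[
\kappa_1=\infty,\qquad
\kappa_2=\begin{cases}2&\text{if $|X-m|$ is constant},\\1&\text{otherwise},\end{cases}\qquad
\kappa_3=\begin{cases}\infty&\text{if $|X|$ is constant},\\1&\text{otherwise}.\end{cases}
\]
The number $\kappa$ of Theorem \ref{main} is the minimum of these three.

\begin{thm}\label{sub}
Let $\emptyset\ne I\subset\{1,2,3\}$. Theorem \ref{main} holds for the coordinates of $T^\circ$ and $G$ indexed by $I$, with $\kappa=\min_{i\in I}\kappa_i$. Condition \eqref{R} is void when $\kappa=\infty$. In particular, for the ERW with $q\in(0,1)$, the error $O(\log n)$ is attainable if and only if $q\le15/16$.
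\end{thm}

Thus, unless $|X|$ is constant, the counterbalanced walk alone has a transition at $p=3/4$, although its central limit theorem has none. Theorem \ref{main} does not cover rates of index $1/2$, and \eqref{M} requires slightly more than two moments. With only two moments we have the following statement, which contains \cite[Theorem 1.1]{BRO}.

\begin{thm}\label{weak}
Let $p\in(0,1)$ and $X\in L^2(\PP)$. Let $R_n$ be $0$, $\hat S_n-mn$ or $\hat Wn^p$ according as $p<1/2$, $p=1/2$ or $p>1/2$. Then, in the sense of Skorokhod,
\[
\Big(n^{-1/2}\big(T_{\lfloor nt\rfloor}-(0,t^pR_n,0)\big)\Big)_{t\in\RR^+}\Longrightarrow(G_t)_{t\in\RR^+}.
\]
\end{thm}

As in \cite{Bercu,BRO}, we start from a martingale. We freeze the law of its increments on blocks of time and couple each block with a Brownian path; see \cite{Prod} for a blockwise use of \cite{KMT} in another model. Left alone, the errors of successive blocks would accumulate. We cancel them with an adapted drift of finite energy, and then show that such a drift does not affect the law of the tail of $G$. The use of Girsanov shifts to build couplings is familiar from the ergodic theory of stochastic equations \cite{HMS}. The drift that yields the exact condition \eqref{R} is a variant of the Markovian pursuit of Lifshits and Setterqvist \cite{LS}.

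On each block we use the following theorem. Let $\mathcal A_d(\tau)$ be the class of laws $\mu$ on $\RR^d$ for which $F(z)=\log\int e^{\langle z,x\rangle}\mu(\dd x)$ is analytic on $\{z\in\mathbb C^d:|z|<1/\tau\}$ and satisfies there $|\partial_u\partial_v^2F(z)|\le\tau|u|\langle\operatorname{Cov}(\mu)v,v\rangle$ for all $u,v\in\RR^d$.

\begin{thm}[Zaitsev \cite{Z1}; see {\cite[Theorem 2]{Z2}}]\label{zaitsev}
Let $\tau\ge1$ and let $\mu\in\mathcal A_d(\tau)$ be centred with identity covariance. For every $\ell\ge1$, one can couple independent vectors $\zeta_1,\dots,\zeta_\ell$ of law $\mu$ with a standard Brownian motion $B$ so that
\[
\EE\exp\Big(\frac1{C\tau}\max_{k\le\ell}|\zeta_1+\dots+\zeta_k-B_k|\Big)\le(e\ell)^C,
\]
where $C$ depends only on $d$.
\end{thm}

\noindent\textit{Plan of the paper:} Section \ref{s2} studies the martingale and the conditional law of its increments. Section \ref{s3} constructs the coupling on blocks. Section \ref{s4} proves the upper bounds in Theorems \ref{main} and \ref{sub}, and Section \ref{s5} proves the lower bounds and Corollary \ref{cor}. Theorem \ref{weak} is proved in Section \ref{s6}. The letters $c,C$ denote deterministic positive constants, while the constants implicit in $O(\cdot)$ may be random.

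\section{The martingale associated to the triplet}\label{s2}

Write $\xi_n=(X_n,\hat X_n,\check X_n)$, and let $\cF_n$ be generated by the $X_k,\varepsilon_k,U_k$ with $k\le n$. Let $\pi_n$ be the empirical measure of $(\hat X_k,\check X_k)_{k\le n}$. The conditional law of $\xi_{n+1}$ given $\cF_n$ is
\begin{equation}\label{nu}
\nu_n=(1-p)\operatorname{Law}(X,X,X)+p\int\operatorname{Law}(X,y,-z)\,\pi_n(\dd y,\dd z).
\end{equation}
Its mean is $(m,m,\rho m)+AT_n/n$. Hence
\begin{equation}\label{mart}
M_n=T_n-\sum_{k=1}^{n-1}\frac{AT_k}k,\qquad M_0=0,
\end{equation}
is a martingale with increments $\xi_n-\EE(\xi_n\mid\cF_{n-1})$.

Let $\Sigma_n$ be the covariance matrix of $\nu_n$. Its first row equals that of $\Sigma$. With
\[
u_n=\frac{T^2_n}n,\quad \check u_n=\frac{T^3_n}n,\quad v_n=\frac1n\sum_{k\le n}(\hat X_k)^2-m_2,\quad \check v_n=\frac1n\sum_{k\le n}\hat X_k\check X_k-\rho m_2,
\]
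where superscripts on $T$ denote coordinates, \eqref{nu} gives
\begin{equation}\label{cov}
\begin{aligned}
\Sigma_n^{22}-\Sigma^{22}&=p(v_n-2mu_n)-p^2u_n^2,\\
\Sigma_n^{33}-\Sigma^{33}&=pv_n+2p\rho m\check u_n-p^2\check u_n^2,\\
\Sigma_n^{23}-\Sigma^{23}&=-p\check v_n+pm(\check u_n-\rho u_n)+p^2u_n\check u_n .
\end{aligned}
\end{equation}
The matrix $\Sigma$ is itself the covariance of \eqref{nu} with $\pi_n$ replaced by the law of $(X,sX)$, where $s$ is an independent sign of mean $\rho$. The second component of that mixture lies in no affine hyperplane, so $\Sigma$ is positive definite.

We have $\check X_n=s_n\hat X_n$, with signs $s_n$ depending only on $(\varepsilon_k,U_k)_k$. For a function $g$ with $g(X)\in L^1(\PP)$, let $T^g$ and $M^g$ be the processes built from $(g(X_n))$ with the same $(\varepsilon_k,U_k)_k$. The corresponding steps are $(g(X_n),g(\hat X_n),s_ng(\hat X_n))$. The strong law of Hu and Zhang \cite[Theorem 1.1]{HZ} states that
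\begin{equation}\label{lln}
T^g_n=o(n)\quad\text{a.s.}
\end{equation}
To refine it, we invert \eqref{mart}.

\begin{lem}\label{invert}
Let $|a|<1$ and $\omega_n=\Gamma(n+a)/\Gamma(n)=n^a(1+O(1/n))$. If $x_n=y_n+a\sum_{k<n}x_k/k$ for all $n\ge1$, then
\begin{equation}\label{inv}
x_n=y_n+a\omega_n\sum_{k=1}^{n-1}\frac{y_k}{k\omega_{k+1}} .
\end{equation}
If $b\ne a$ and $|y_k|\le Kk^b$ for $k\le n$, then $|x_n|\le C(a,b)Kn^{a\vee b}$. If $y_n=O(n^b)$ with $b<a$, then $n^{-a}x_n$ converges.
\end{lem}
\begin{proof}
The sequence $z_n=(x_n-y_n)/\omega_n$ satisfies $z_1=0$ and $z_{n+1}-z_n=ay_n/(n\omega_{n+1})$. This gives \eqref{inv}, and the other assertions follow from it.
\end{proof}

\begin{lem}\label{growth}
Suppose that $g(X)\in L^r(\PP)$ with $r\in(1,2]$, and let $b>1/r$. The following hold a.s.
\begin{enumerate}[(i)]
\item $M^g_n=o(n^b)$ and $T_n^{g,3}=O(n^b)$. If $b\ne p$, then $T^{g,2}_n=O(n^{b\vee p})$.
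\item If $b<p$, then $n^{-p}T_n^{g,2}$ has a finite limit $W(g)$, which is non-zero unless $g(X)$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
The increments of $M^g$ are bounded in $L^r$ and $\sum n^{-br}<\infty$. Chow's strong law \cite[Theorem 2.18]{HH} therefore gives $M_n^g=o(n^b)$. Lemma \ref{invert} gives the remaining claims, except $W(g)\ne0$.

Call $j$ an innovation if $j=1$ or $\varepsilon_j=0$, and let $N_j(n)$ be the number of steps of $\hat S$ up to time $n$ that originate from $X_j$. View the steps as the individuals of a Yule process of rate $1$, with $U_n$ the parent of $n$. The steps originating from an innovation $j$ form a Yule process of rate $p$. A Yule process of rate $c$, divided by $e^{ct}$, has a positive finite limit, so $n^{-p}N_j(n)\to w_j\in(0,\infty)$ a.s.

Condition on $(\varepsilon_k,U_k)_k$. Then $W(g)$ is the sum of $w_j(g(X_j)-\EE g(X))$ over the first $J$ innovations, plus an independent remainder. If $g(X)$ is not constant, the Kolmogorov--Rogozin inequality \cite{Rog} bounds every atom of this sum by $C/\sqrt J$. Letting $J\to\infty$ shows that $W(g)$ has no atom.
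\end{proof}

\textit{For the rest of this section and in Section \ref{s3}, we assume \eqref{M}.} After replacing $\phi$ by a function equivalent to a large multiple of it, we may suppose that
\[
\phi(t)=\psi(t)\log(et)\quad(t\ge1),\qquad \sum_n\PP(|X|>\phi(n))<\infty,
\]
with $\psi\ge1$ continuous and non-decreasing. Let $\chi_N$ be the map that projects each coordinate onto $[-\phi(N),\phi(N)]$. It is $1$-Lipschitz.

\begin{lem}[Truncation]\label{trunc}
We have $\EE(|X|^r)<\infty$ for all $r>0$ with $r\alpha<1$. Moreover, there are $c\in(0,1)$ and $C$ such that a.s., for all large $k$ and all $N\ge k$:
\begin{enumerate}[(i)]
\item $\chi_N(\xi_k)=\xi_k$;
\item given $\cF_{k-1}$, the means of $\xi_k$ and $\chi_N(\xi_k)$ differ by at most $C\phi(N)/N$, and their covariance matrices by at most $C\phi(N)^2/N$;
\item $\int(1+|\chi_N(x)|^2)\exp\big(c|\chi_N(x)|/\psi(N)\big)\,\nu_{k-1}(\dd x)\le C$.
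\end{enumerate}
\end{lem}
\begin{proof}
Let $H(y)=\min\{n\ge1:\phi(n)\ge|y|\}$. Then $\EE H(X)<\infty$ and $|X|\le\phi(H(X))$. Since $\phi(n)^r\le Cn$ when $r\alpha<1$, the moment claim follows. By Borel--Cantelli, $\max_{i\le k}|X_i|\le\phi(k)$ for large $k$, which gives (i).

For $i=1,2$, regular variation gives $\phi(h)^i/h\le C\phi(N)^i/N$ for $h\ge N$. Hence
\[
\EE\big(|X|^i\one_{\{|X|>\phi(N)\}}\big)\le C\,\EE H(X)\,\phi(N)^i/N .
\]
When $\max_{j<k}|X_j|\le\phi(N)$, the event $\chi_N(\xi_k)\ne\xi_k$ forces $|X_k|>\phi(N)$ and $|\xi_k|\le\sqrt3|X_k|$. The conditional mean of $\xi_k$ converges by \eqref{lln}, and (ii) follows.

Finally, choose $c$ with $2\alpha<1-2c$. If $|y|\le\phi(N)$, then $H(y)\le N$, so $|y|\le\psi(N)\log(eH(y))$. Also $1+y^2\le CH(y)^{1-2c}$. Applying this to the coordinate of $\chi_N(x)$ of largest modulus, we bound the integrand in (iii) by $C\sum_iH(x_i)$. By \eqref{lln} with $g=H$, the integral of this function against $\nu_{k-1}$ converges to a deterministic constant.
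\end{proof}

We now fix $\lambda\ne p$ and define $\delta$ by
\begin{equation}\label{exponents}
\max(1/2,2\alpha)<\lambda<3/4+\alpha/2,\qquad \delta=\min\big(1-\lambda,\ \kappa(1-p)\big).
\end{equation}
Such a $\lambda$ exists because $\alpha<1/2$. Since $4(1-\lambda)+2\alpha>1$, condition \eqref{R} is equivalent to
\begin{equation}\label{R2}
\int_1^\infty t^{-4\delta}\phi(t)^{-2}\,\dd t<\infty .
\end{equation}

\begin{lem}[Convergence of the covariances]\label{covlem}
Let $I$ and $\kappa$ be as in Theorem \ref{sub}.
\begin{enumerate}[(i)]
\item For $i,j\in I$, we have $\Sigma^{ij}_n-\Sigma^{ij}=O(n^{-\delta})$ a.s.
\item If \eqref{R} fails, then $\delta=\kappa(1-p)\le1/4-\alpha/2$. Moreover, for some $\iota\in I$, the sequence $n^\delta(\Sigma_n^{\iota\iota}-\Sigma^{\iota\iota})$ converges a.s.\ to a finite and a.s.\ non-zero limit $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{trunc}, Lemma \ref{growth} applies with $b=\lambda$ to every polynomial $g$ of degree at most two. Thus $\check u_n,\check v_n=O(n^{\lambda-1})$ and $u_n,v_n=O(n^{(\lambda\vee p)-1})$. Furthermore, $v_n$ and $v_n-2mu_n$ equal $T_n^{g,2}/n$ for $g(x)=x^2$ and $g(x)=(x-m)^2$, respectively. The first vanishes if $|X|$ is constant, and the second if $|X-m|$ is constant. If both moduli are constant, then $m=0$. Now (i) can be read from \eqref{cov}.

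If \eqref{R} fails, then $4\kappa(1-p)+2\alpha\le1$. Hence $\kappa(1-p)<1-\lambda$, and in particular $\lambda<p$. Choose $\iota\in I$ with $\kappa_\iota=\kappa$. By \eqref{cov}, the limit is $pW(x^2)$ if $\iota=3$, it is $pW((x-m)^2)$ if $\iota=2$ and $\kappa=1$, and it is $-p^2W(x)^2$ if $\kappa=2$. Each is a.s.\ non-zero by Lemma \ref{growth}.
\end{proof}

The last estimate of this section allows us to freeze $\nu_n$ for a time slightly longer than $\phi(n)\sqrt n$. We write $\cW$ for the quadratic Wasserstein distance.

\begin{lem}[Stability of the conditional laws]\label{stable}
There is $\eta>0$ with $\theta:=1/2+\alpha+\eta<1$ such that a.s., for all large $n$ and with $\ell=\lceil n^\theta\rceil$,
\[
\sum_{k=n}^{n+\ell-1}\cW(\nu_k,\nu_n)^2\le\phi(n)^2n^{-\eta}.
\]
\end{lem}
\begin{proof}
Choose $\gamma\in(0,1]$ with $(2+\gamma)\alpha<1/2+\alpha$. Define $c$ by $1-8c=\max(\lambda,p,3/4)$, and take $0<\eta<\min(c\gamma/4,\,1/2-\alpha)$.

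For $n<k\le n+\ell$, let $\pi_{n,k}$ be the empirical measure of $(\hat X_i,\check X_i)_{n<i\le k}$. Since $\pi_k=\frac nk\pi_n+\frac{k-n}k\pi_{n,k}$, we have
\begin{equation}\label{convex}
\cW(\nu_k,\nu_n)^2\le\cW(\pi_k,\pi_n)^2\le\frac{k-n}n\,\cW(\pi_{n,k},\pi_n)^2 .
\end{equation}
Let $L=\lceil n^c\rceil$ and cut $[-L,L)^2$ into $4L^4$ squares $Q$ of side $1/L$. Matching as much mass as possible inside each square, and the rest arbitrarily, gives
\begin{equation}\label{cells}
\cW(\pi_{n,k},\pi_n)^2\le\frac2{L^2}+4L^2\sum_Q|\pi_{n,k}(Q)-\pi_n(Q)|+\frac2{L^\gamma}\int|x|^{2+\gamma}(\pi_{n,k}+\pi_n)(\dd x).
\end{equation}

For a square $Q$, put $g_\pm(y)=\frac12(\one_Q(y,y)\pm\one_Q(y,-y))$. Then $\one_Q(\hat X_i,\check X_i)=g_+(\hat X_i)+s_ig_-(\hat X_i)$. With $z_k=T_k^{g_+,2}+T_k^{g_-,3}$, it follows that
\[
(k-n)\big(\pi_{n,k}(Q)-\pi_n(Q)\big)=z_k-z_n-\frac{k-n}nz_n .
\]
The martingales $M^{g_\pm}$ have uniformly bounded increments, and the number of squares is polynomial in $n$. By Azuma's inequality and Borel--Cantelli, a.s.\ for large $n$,
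\[
|M_j^{g_\pm}-M_i^{g_\pm}|\le\sqrt{j-i}\,\log n\qquad\text{for all $Q$ and all }0\le i\le j\le2n .
\]
Lemma \ref{invert} then gives $|T_j^{g_\pm}|\le Cj^{1-8c}\log n$ for $j\le2n$. Using \eqref{mart} and $\ell\ge\sqrt n$, we get
\begin{equation}\label{cellbound}
(k-n)|\pi_{n,k}(Q)-\pi_n(Q)|\le C(\sqrt\ell+\ell n^{-8c})\log n\le C\ell n^{-8c}\log n .
\end{equation}

Next take $g(x)=|x|^{2+\gamma}$. As $\theta>\max(1/2,(2+\gamma)\alpha)$, Lemmas \ref{growth} and \ref{trunc} give $M^g_n=o(n^\theta)$. By \eqref{mart} and \eqref{lln}, $T^g_{n+\ell}-T^g_n=O(\ell)$, so $\sum_{n<i\le n+\ell}|\hat X_i|^{2+\gamma}=O(\ell)$. Consequently $k-n$ times the integral in \eqref{cells} is $O(\ell)$, uniformly in $k$.

Combining this with \eqref{convex}--\eqref{cellbound} yields
\[
\cW(\nu_k,\nu_n)^2=O\Big(\frac\ell n\big(L^{-2}+L^6n^{-8c}\log n+L^{-\gamma}\big)\Big)=O(\ell n^{-1-c\gamma}).
\]
The sum over $k$ is $O(n^{2\theta-1-c\gamma})=O(n^{2\alpha-2\eta})$, which is $o(\phi(n)^2n^{-\eta})$.
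\end{proof}

\section{Gaussian approximation on blocks}\label{s3}

\textit{Sections \ref{s3}--\ref{s5} are written for the triplet. For Theorem \ref{sub}, delete the coordinates outside $I$ from all vectors and matrices, and keep the filtration. The proofs are unchanged, because $A$ is diagonal, projections do not increase $\cW$, and Lemma \ref{covlem} holds for every $I$.}

\medskip
We first check that Theorem \ref{zaitsev} applies with uniform constants.

\begin{lem}\label{class}
Let $K,\tau\ge1$. Suppose that a random vector $\xi$ has covariance $\Gamma\ge K^{-1}\mathrm{Id}$ and that $\EE((1+|\xi|^2)e^{|\xi|/\tau})\le K$. Then the law of $\zeta=\Gamma^{-1/2}(\xi-\EE\xi)$ belongs to $\mathcal A_d(C\tau)$, where $C\ge1$ depends only on $K$.
\end{lem}
\begin{proof}
Since $|\zeta|\le\sqrt K|\xi|+K$, we have $\EE(|\zeta|^2e^{|\zeta|/\tau'})\le K'$ with $\tau'=\sqrt K\tau$ and some $K'=K'(K)\ge1$. Thus $f(z)=\EE e^{\langle z,\zeta\rangle}$ is analytic for $|z|<1/\tau'$, with $|\partial_u\partial_vf|\le K'|u||v|$. As $\zeta$ is centred, it follows that $|\partial_vf(z)|\le K'|z||v|$ and $|f(z)-1|\le K'|z|^2/2$. On the ball of radius $1/(\tau'\sqrt{K'})$ we therefore have $|f-1|\le1/2$ and $|\partial_v^2\log f|\le6K'|v|^2$. Cauchy's estimate gives $|\partial_u\partial_v^2\log f|\le C\tau|u||v|^2$ on the ball of half that radius.
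\end{proof}

With $\theta$ from Lemma \ref{stable}, define the blocks by
\[
t_0=1,\qquad \ell_j=\lceil t_j^\theta\rceil,\qquad t_{j+1}=t_j+\ell_j\le2t_j .
\]

\begin{prop}\label{blocks}
Assume \eqref{M}. On an extension of the probability space, there are a filtration $(\cG_t)$, a standard $(\cG_t)$-Brownian motion $B$ and covariance matrices $\Gamma_j$ with the following properties. The variables $T_{t_j}$ and $\Gamma_j$ are $\cG_{t_j}$-measurable, and a.s.
\begin{gather}
\Gamma_j-\Sigma=O(t_j^{-\delta}),\label{gam}\\
\sup_{t_j\le t\le t_{j+1}}\big|M_{\lfloor t\rfloor}-M_{t_j}-\Gamma_j^{1/2}(B_t-B_{t_j})\big|=O(\phi(t_j)).\label{blk}
\end{gather}
\end{prop}
\begin{proof}
Enlarge $(\cF_k)$ by revealing two new independent uniform variables at each time, and include in $\cF_1$ an independent Brownian motion $(B_t)_{t\le1}$. This does not affect \eqref{nu}. We shall use that optimal couplings for a continuous non-negative cost can be chosen measurably in the marginals \cite[Corollary 5.22]{Villani}.

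Fix $j$ and write $n=t_j$, $\ell=\ell_j$ and $b=\phi(2n)$. Within this block, let $\bar\xi_k=\chi_{2n}(\xi_k)$, and let $\bar\nu_k$ be the image of $\nu_k$ under $\chi_{2n}$. Let $\bar m_j$ and $\Gamma_j$ be the mean and covariance of $\bar\nu_n$. Since $b^2/n=O(n^{\lambda-1})$, Lemmas \ref{trunc} and \ref{covlem} give \eqref{gam}.

\smallskip
\emph{Freezing the law.} For $n<k\le n+\ell$, use the first uniform variable of time $k$ to construct $\xi^*_k$ so that, given $\cF_{k-1}$, the pair $(\bar\xi_k,\xi_k^*)$ is a $\cW$-optimal coupling of $\bar\nu_{k-1}$ and $\bar\nu_n$. Given $\cF_n$, the variables $\xi^*_{n+1},\dots,\xi^*_{n+\ell}$ are then independent with law $\bar\nu_n$. We decompose
\begin{equation}\label{dec}
M_k-M_n=\sum_{i=n+1}^k(\xi_i^*-\bar m_j)+M'_k+M''_k ,
\end{equation}
where $M'$ and $M''$ are the compensated sums of $\xi_i-\bar\xi_i$ and of $\bar\xi_i-\xi_i^*$ over $n<i\le k$. By Lemma \ref{trunc}(i)--(ii), $\max_k|M_k'|\le Cb$ for all large $j$, a.s.

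For $M''$ we use Freedman's inequality \cite{Freedman}: a real martingale $N$ starting from zero, with increments bounded by $1$, satisfies
\[
\PP\big(|N_k|\ge x\text{ and }\langle N\rangle_k\le v\text{ for some }k\big)\le2(ev/x)^x .
\]
Each coordinate of $M''/(4b)$ has increments bounded by $1$. By Lemma \ref{stable}, its predictable quadratic variation over the block is at most $n^{-\eta}$ for all large $j$, a.s. For $v=n^{-\eta}$ and $x=2/\eta$, the bound above is at most $Cn^{-2}$. By Borel--Cantelli, $\max_k|M_k''|\le Cb$ for all large $j$, a.s.

\smallskip
\emph{The Brownian path.} Put $\tau=\psi(2n)/c$, with $c$ from Lemma \ref{trunc}. Call the block good if $\bar\nu_n$ satisfies the hypotheses of Lemma \ref{class} with this $\tau$ and a fixed $K$. This event belongs to $\cF_n$. If $K$ is large enough, \eqref{gam} and Lemma \ref{trunc}(iii) show that a.s.\ all but finitely many blocks are good.

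On a good block, Theorem \ref{zaitsev} applies, given $\cF_n$, to the vectors $\Gamma_j^{-1/2}(\xi_k^*-\bar m_j)$. Select measurably a coupling of their joint law with Wiener measure on $[0,\ell]$ that minimises the expectation in that theorem. Using the second uniform variable of time $n+\ell$, sample a path $B^{(j)}$ from this coupling, given those vectors. On a bad block, let $B^{(j)}$ be an independent Brownian path. On good blocks, Markov's inequality gives, for $C$ large enough,
\[
\PP\Big(\max_{k\le\ell}\Big|\sum_{i=n+1}^{n+k}(\xi_i^*-\bar m_j)-\Gamma_j^{1/2}B^{(j)}_k\Big|>C\tau\log(en)\ \Big|\ \cF_n\Big)\le n^{-2}.
\]
Here $\tau\log(en)=O(\phi(n))$. Define $B_{t_j+t}=B_{t_j}+B^{(j)}_t$ for $t\le\ell_j$. Borel--Cantelli and \eqref{dec} give \eqref{blk} at integer times.

In all cases, $B^{(j)}$ is a Brownian path that is independent of $\cF_{t_j}$ and $\cF_{t_{j+1}}$-measurable. Hence $B$ is a Brownian motion for the usual augmentation of
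\[
\cG_t=\cF_{t_j}\vee\sigma(B_s:s\le t),\qquad t_j\le t<t_{j+1},
\]
where $\cG_t=\sigma(B_s:s\le t)$ for $t<1$. Its oscillation on $[k,k+1]$ is a.s.\ $O(\sqrt{\log k})$, which completes the proof of \eqref{blk}.
\end{proof}

\section{Proof of Theorem \ref{main} when the two series converge}\label{s4}

\subsection{Preliminaries}

The first lemma shows that a martingale with small variance can be followed within distance $\phi$ at finite energy. This is the only place where \eqref{R} is used.

\begin{lem}\label{pursuit}
Assume \eqref{R2}. Let $(N_t)_{t\ge1}$ be a real continuous local martingale with $N_1=0$ and $\dd\langle N\rangle_t=h_t\,\dd t$, where $h$ is progressive and $\sup_tt^{2\delta}h_t<\infty$ a.s. There is a progressive process $u$ such that a.s.
\[
\int_1^\infty u_t^2\,\dd t<\infty\qquad\text{and}\qquad\Big|N_t-\int_1^tu_s\,\dd s\Big|<\phi(t)\quad\text{for all }t\ge1 .
\]
\end{lem}
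\begin{proof}
Let $V(y)=-\log(1-y^2)$ on $(-1,1)$. Direct computation gives $yV'(y)\ge0$ and $V''\le2+\frac32(V')^2$. Consider the system
\[
y_t=\frac1{\phi(t)}\Big(N_t-\int_1^tu_s\,\dd s\Big),\qquad u_t=\frac{h_tV'(y_t)}{\phi(t)} .
\]
Pathwise, this is a locally Lipschitz differential equation for $\int_1^tu$. It has a unique maximal solution, which is adapted, on an interval $[1,\zeta)$. If $\zeta<\infty$, then $V(y_t)$ is unbounded as $t\uparrow\zeta$.

Apply It\^o's formula to $t^{-2\delta}V(y_t)$. The terms produced by the variations of $t^{-2\delta}$ and $\phi$ are non-positive, and $\frac12V''-(V')^2\le1-\frac14(V')^2$. Hence, for $t<\zeta$,
\begin{equation}\label{ito}
t^{-2\delta}V(y_t)+\frac14\int_1^t\frac{s^{-2\delta}h_sV'(y_s)^2}{\phi(s)^2}\,\dd s\le L_t+\int_1^\infty\frac{s^{-2\delta}h_s}{\phi(s)^2}\,\dd s,
\end{equation}
where $L$ is a continuous local martingale on $[1,\zeta)$. The last integral is a.s.\ finite by \eqref{R2}, so almost every path of $L$ is bounded below. Since $L$ is a time-changed Brownian motion, almost every path is then also bounded above. The left side of \eqref{ito} is therefore bounded. Its first term shows that $\zeta=\infty$. Its second term shows that $\int_1^\infty u_s^2\,\dd s<\infty$, because $h_s=O(s^{-2\delta})$.
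\end{proof}

The second lemma removes a drift of finite energy. We regard $G(\cdot)$ as the map on paths defined by the last expression in \eqref{G}.

\begin{lem}\label{tail}
Let $B$ be a standard $(\cG_t)$-Brownian motion, and let $w$ be progressive with $\int_1^\infty|w_t|^2\dd t<\infty$ a.s. Put $\tilde\beta_t=\Sigma^{1/2}B_t+\int_1^{t\vee1}w_s\,\dd s$. Then the law of $\tilde\beta$ is absolutely continuous with respect to that of $\beta$. Moreover, the two processes can be coupled so that a.s.\ $G_n(\tilde\beta)=G_n(\beta)$ for all large $n$.
\end{lem}
\begin{proof}
Switch off the drift when $\int_1^t|w_s|^2\dd s$ reaches $K$. By Novikov's criterion and Girsanov's theorem, the resulting process has a law equivalent to that of $\beta$ on the whole half-line. It equals $\tilde\beta$ with probability tending to $1$ as $K\to\infty$. This proves absolute continuity.

We next show that $G=G(\beta)$ has a trivial tail $\sigma$-field. Let $\mathcal H$ be the Gaussian space of $\beta$. For $t>1$, let $\mathcal H_t$ be the closed span of the $G^i_s$ with $s\ge t$, and let $P_t$ be the orthogonal projection on it. Every $Y\in\mathcal H_t$ has the form
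\[
Y=\sum_{i:\,a_i\le1/2}x_i\int_{o_i}^ts^{-a_i}\dd\beta^i_s+Y',
\]
with $Y'$ in the closed span of the increments of $\beta$ after $t$. Since $\Sigma$ is positive definite, $\EE(Y^2)\ge c|x|^2\log t$. If $Y_0\in\mathcal H$ depends on $\beta$ only on a bounded interval, then $|\EE(Y_0Y)|\le C(Y_0)|x|$ for large $t$. Thus $P_tY_0\to0$ in $L^2$, and by density this holds for every $Y_0\in\mathcal H$. Therefore
\[
\EE\big(e^{\mathrm iY_0}\mid G_s,\,s\ge t\big)=\exp\big(\mathrm iP_tY_0-\tfrac12\|Y_0-P_tY_0\|_2^2\big)\longrightarrow\EE(e^{\mathrm iY_0})\quad\text{in }L^2.
\]
The variables $e^{\mathrm iY_0}$ span a dense subspace of $L^2(\sigma(\beta))$, so the tail is trivial.

By absolute continuity, the laws of $(G_n(\tilde\beta))_n$ and $(G_n(\beta))_n$ agree on the tail $\sigma$-field. By Goldstein's theorem \cite{Goldstein}, two random sequences in a Polish space with this property can be coupled so as to coincide eventually, a.s. We extend this coupling to $\tilde\beta$ and $\beta$ by sampling from conditional laws.
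\end{proof}

\subsection{The correction argument}

Assume \eqref{M} and \eqref{R}, and work in the setting of Proposition \ref{blocks}. On each interval $[t_j,t_{j+1})$, let $Y$ solve
\[
Y_t=T_{t_j}+\int_{t_j}^t\frac{AY_s}s\,\dd s+\Gamma_j^{1/2}(B_t-B_{t_j}).
\]
The process $Y$ is $(\cG_t)$-adapted. By \eqref{mart} and $T_k=O(k)$, we have, uniformly for $t\in[t_j,t_{j+1}]$,
\[
T_{\lfloor t\rfloor}=T_{t_j}+\int_{t_j}^t\frac{AT_{\lfloor s\rfloor}}s\,\dd s+M_{\lfloor t\rfloor}-M_{t_j}+O(1).
\]
Since $t_{j+1}\le2t_j$, Gronwall's lemma and \eqref{blk} give a.s.
\begin{equation}\label{Y}
Y_t-T_{\lfloor t\rfloor}=O(\phi(t)),\qquad J_j:=Y_{t_j}-Y_{t_j-}=O(\phi(t_j))\quad(j\ge1).
\end{equation}
We treat the initial value as one more jump. Let $z^i=G_1^i(\Sigma^{1/2}B)$ if $a_i\le1/2$, and $z^i=0$ otherwise. The vector $z$ depends only on $(B_t)_{t\le1}$, and we put $J_0=T_1-z$.

There are two defects to correct: $Y$ jumps, and its diffusion matrix is not $\Sigma$. For the first, we spread each jump over the following block. Set
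\[
D_t=\frac{t_{j+1}-t}{\ell_j}J_j,\qquad f_t=\frac{J_j}{\ell_j}\qquad(t_j\le t<t_{j+1}).
\]
These processes are adapted, $D_t=O(\phi(t))$, and $Y-D$ is continuous. Since $2\theta=1+2\alpha+2\eta$,
\[
\sum_j\frac{\phi(t_j)^2}{\ell_j}\le C\int_1^\infty\frac{\phi(t)^2}{t^{2\theta}}\,\dd t<\infty ,
\]
so $\int_1^\infty|f_t|^2\dd t=\sum_j|J_j|^2/\ell_j<\infty$ a.s.

For the second defect, let $N_1=0$ and $\dd N_t=(\Gamma_j^{1/2}-\Sigma^{1/2})\,\dd B_t$ on $[t_j,t_{j+1})$. The matrix square root is Lipschitz near $\Sigma$. By \eqref{gam}, Lemma \ref{pursuit} applies to each coordinate of $N$. It provides a progressive process $u$ of a.s.\ finite energy such that $D'_t:=N_t-\int_1^tu_s\,\dd s=O(\phi(t))$.

Now put $Z=Y-D-D'$. This process is continuous, $Z_1=z$, and $Z_n-T_n=O(\phi(n))$ by \eqref{Y}. It satisfies
\[
\dd Z_t=\frac{AZ_t}t\,\dd t+\Sigma^{1/2}\dd B_t+w_t\,\dd t,\qquad w_t=f_t+u_t+\frac{A(D_t+D'_t)}t .
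\]
As $\int_1^\infty\phi(t)^2t^{-2}\dd t<\infty$, the drift $w$ has a.s.\ finite energy. Define $\tilde\beta$ as in Lemma \ref{tail}. The processes $Z$ and $G(\tilde\beta)$ solve the same linear equation on $[1,\infty)$, so
\[
Z^i_t-G^i_t(\tilde\beta)=t^{a_i}\big(z^i-G_1^i(\tilde\beta)\big).
\]
If $a_i\le1/2$, the right side vanishes by the choice of $z$. In the remaining case, $i=2$ and $p>1/2$. Then $t^{-p}G^2_t(\tilde\beta)\to0$ by absolute continuity, while $n^{-p}Z^2_n\to\hat W$, so the right side equals $\hat Wt^p$. In all cases,
\[
T_n^\circ-G_n(\tilde\beta)=O(\phi(n))\quad\text{a.s.}
\]
Finally, sample $\beta$ given $\tilde\beta$ from the coupling of Lemma \ref{tail}. This proves Theorem \ref{main}(i) and its counterpart in Theorem \ref{sub}.\qed

\section{Proof of Theorem \ref{main} when one of the series diverges}\label{s5}

Fix any coupling of the triplet with $G$, and let $\mathcal E$ be the event that $T_n^\circ-G_n=O(\phi(n))$. We must show that $\PP(\mathcal E)=0$. The increments of $\beta$ are recovered from $\dd\beta_t=\dd G_t-t^{-1}AG_t\,\dd t$. By \eqref{G}, $G_t=O(t)$ a.s., so the oscillation of $G$ on $[n,n+1]$ is a.s.\ $O(\sqrt{\log n})$.

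In particular, $\xi_n=O(\phi(n))$ a.s.\ on $\mathcal E$. If \eqref{M} fails, then for every $C$ the independent events $\{\varepsilon_n=0,\ |X_n|>C\phi(n)\}$ occur infinitely often. Since $\xi_n=(X_n,X_n,X_n)$ on these events, $\PP(\mathcal E)=0$.

Assume from now on that \eqref{M} holds and \eqref{R} fails. Take $\iota$ and $\Lambda$ from Lemma \ref{covlem}(ii), and write $v=\Sigma^{\iota\iota}$. We shall estimate $\Lambda$ by a weighted quadratic variation that is insensitive to errors of order $\phi$.

\smallskip
\emph{A truncated martingale.} Let $\bar v_k$ be the conditional variance of $\chi_k(\xi_k)^\iota$ given $\cF_{k-1}$, and let $\bar M$ be the martingale with increments
\[
\one_{\{\bar v_k\le2v\}}\big(\chi_k(\xi_k)^\iota-\EE(\chi_k(\xi_k)^\iota\mid\cF_{k-1})\big).
\]
Since $\delta<1-2\alpha$, Lemmas \ref{trunc} and \ref{covlem} give
\begin{equation}\label{bracket}
\langle\bar M\rangle_k-\langle\bar M\rangle_{k-1}=v+(\Lambda+o(1))k^{-\delta}\quad\text{a.s.}
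\end{equation}
We claim that, a.s.\ on $\mathcal E$,
\begin{equation}\label{close}
\max_{n\le k\le2n}\big|(\bar M_k-\bar M_n)-(\beta^\iota_k-\beta^\iota_n)\big|=O(\phi(n)).
\end{equation}
By Lemma \ref{trunc}, we may replace $\bar M$ by $M^\iota$. In the identity $M_k-M_n=T_k-T_n-\sum_{i=n}^{k-1}AT_i/i$, replacing $T$ by $T^\circ$ costs $O(1)$, because $(i+1)^p-i^p-pi^{p-1}$ is summable. Replacing $T^\circ$ by $G$ costs $O(\phi(n))$ on $\mathcal E$. Replacing the sum by $\int_n^ks^{-1}AG_s\,\dd s$ costs $O(\sqrt{\log n})$. This proves \eqref{close}.

\smallskip
\emph{The statistic.} For $i\ge1$, put
\[
n_i=2^i,\qquad w_i=n_i^{-\delta},\qquad x_i=\min\Big(1,\frac{n_iw_i^4}{\phi(n_i)^2}\Big),\qquad K_i=\Big\lfloor\frac{x_i}{w_i^2(x_1+\dots+x_i)}\Big\rfloor .
\]
The failure of \eqref{R2} gives $\sum x_i=\infty$. By the Abel--Dini theorem, $\sum x_i/(x_1+\dots+x_i)=\infty$. As $\sum w_i^2<\infty$, we obtain
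\[
I_N:=\sum_{i\le N}K_iw_i^2\longrightarrow\infty .
\]
Discard the indices with $K_i=0$, and set $l_i=\lfloor n_i/K_i\rfloor$. Since $\delta\le1/4$, we have $K_i\le\sqrt{n_i}$, and hence $K_il_i\sim n_i$. Also
\begin{equation}\label{eps}
\epsilon_i^2:=\frac{\phi(n_i)^2}{w_i^2l_i}\le\frac2{x_1+\dots+x_i}\longrightarrow0 .
\end{equation}
For a real process $f$, let $\Delta_{i,k}f=f_{n_i+kl_i}-f_{n_i+(k-1)l_i}$, and define
\[
Q_N(f)=\frac1{I_N}\sum_{i\le N}w_i\sum_{k=1}^{K_i}\Big(\frac{(\Delta_{i,k}f)^2}{l_i}-v\Big).
\]
We make three observations.
\begin{enumerate}[(i)]
\item $Q_N(\beta^\iota)$ is centred with variance $2v^2/I_N$, so it tends to $0$ in probability.

\item The increments of $\bar M$ are bounded by $2\phi(k)$ and have conditional variance at most $2v$. The Burkholder--Rosenthal inequality \cite[Theorem 2.11]{HH} and \eqref{eps} give
\[
\EE\big((\Delta_{i,k}\bar M)^4\big)\le C(l_i^2+\phi(n_i)^4)\le Cl_i^2 .
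\]
The variables $((\Delta_{i,k}\bar M)^2-\Delta_{i,k}\langle\bar M\rangle)/l_i$ are thus martingale differences bounded in $L^2$. Replacing the squares in $Q_N(\bar M)$ by $\Delta_{i,k}\langle\bar M\rangle$ therefore causes an error of second moment at most $C/I_N$. By \eqref{bracket} and $K_il_i\sim n_i$, a.s.
\[
w_i\sum_{k=1}^{K_i}\Big(\frac{\Delta_{i,k}\langle\bar M\rangle}{l_i}-v\Big)=K_iw_i^2\Big(\Lambda\int_1^2s^{-\delta}\dd s+o(1)\Big).
\]
Hence $Q_N(\bar M)\to\Lambda\int_1^2s^{-\delta}\dd s$ in probability.

\item On $\mathcal E$, \eqref{close} bounds $|Q_N(\bar M)-Q_N(\beta^\iota)|$ by a finite random constant times
\[
\frac1{I_N}\sum_{i\le N}\frac{w_i}{l_i}\sum_{k=1}^{K_i}\big(\phi(n_i)|\Delta_{i,k}\beta^\iota|+\phi(n_i)^2\big).
\]
The expectation of this quantity is at most $CI_N^{-1}\sum_{i\le N}K_iw_i^2(\epsilon_i+\epsilon_i^2)$, which tends to $0$.
\end{enumerate}
Together these show that $\Lambda=0$ a.s.\ on $\mathcal E$. Since $\Lambda\ne0$ a.s., we conclude that $\PP(\mathcal E)=0$. This proves Theorem \ref{main}(ii) and its counterpart in Theorem \ref{sub}.

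For the ERW with $q>1/2$, we have $I=\{2\}$, $\kappa=2$ and $p=2q-1$. With $\phi=\log$, condition \eqref{R} then reads $8(1-p)\ge1$, that is, $q\le15/16$. For $q<1/2$ and $q=1/2$ we take $I=\{3\}$ and $I=\{1\}$ respectively, and \eqref{R} is void.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Items (i) and (iii), and the necessity in (ii), are direct applications of Theorem \ref{main}. For the sufficiency in (ii), we need a rate $\phi(t)=o(t^{1/r})$ of index $1/r$ that satisfies \eqref{M}. Choose integers $n_k$ with $n_{k+1}\ge2n_k$ and $\sum_{n\ge n_k}\PP(|X|>n^{1/r}/(k+1))\le2^{-k}$. Let $L(n_k)=k$, and interpolate linearly in $\log t$. Then $tL'(t)/L(t)\to0$, and $\phi(t)=t^{1/r}/L(t)$ has the required properties.
\end{proof}

\section{Steps with finite variance: proof of Theorem \ref{weak}}\label{s6}

We now assume only that $X\in L^2(\PP)$. By \eqref{cov} and \eqref{lln}, $\Sigma_n\to\Sigma$ a.s. The modulus of each coordinate of $\xi_n$ has the law of $|X|$. The squared increments of $M$ are therefore uniformly integrable, and Lindeberg's condition holds. The martingale functional central limit theorem \cite[Chapter VIII]{JS} gives
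\[
M^{(n)}:=\big(n^{-1/2}M_{\lfloor nt\rfloor}\big)_{t\in\RR^+}\Longrightarrow\beta .
\]
Choose $b\in(0,1/2)$ such that $[b,1-b]$ contains no $a_i$ other than possibly $1/2$. Doob's inequality on dyadic intervals shows that
\[
\Xi_n=\sup_{t>0}\frac{|M^{(n)}_t|}{t^b\vee t^{1-b}}
\]
is bounded in $L^1$. Passing to subsequences and using Skorokhod's representation, we may assume that a.s.\ $M^{(n)}\to\beta$ locally uniformly and $\sup_n\Xi_n<\infty$.

Fix a coordinate, drop its index, and let $a$ be its exponent. Put $y_i=M_i/(i\omega_{i+1})$ and $\omega_0=0$. Formula \eqref{inv} gives
\begin{align*}
T_k&=M_k+a\omega_k\sum_{i<k}y_i&&\text{if }a<1/2,\\
T_k-\frac{\omega_k}{\omega_n}T_n&=M_k-\frac{\omega_k}{\omega_n}M_n+a\omega_k\Big(\sum_{i<k}y_i-\sum_{i<n}y_i\Big)&&\text{if }a=1/2,\\
T_k-\omega_k\hat W&=M_k-a\omega_k\sum_{i\ge k}y_i&&\text{if }a>1/2 .
\end{align*}
Take $k=\lfloor nt\rfloor$ and divide by $\sqrt n$. The right sides become the last expression in \eqref{G}, with $\beta$ replaced by $M^{(n)}$ and with $\sqrt t$, $t^a$, $s^{-a-1}$ replaced by
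\[
\frac{\omega_{\lfloor nt\rfloor}}{\omega_n},\qquad\frac{\omega_{\lfloor nt\rfloor}}{n^a},\qquad\frac{n^{a+1}\one_{\{s\ge1/n\}}}{\lfloor ns\rfloor\,\omega_{\lfloor ns\rfloor+1}} .
\]
These functions converge locally uniformly on $(0,\infty)$ to the ones they replace, and are bounded by constant multiples of them. By dominated convergence, the right sides converge to $G$ locally uniformly on $(0,\infty)$. They are bounded by $C\Xi_nt^b$ for $t\le1$, so the convergence is locally uniform on $\RR^+$.

It remains to replace the centring on the left by $t^pR_n$. After division by $\sqrt n$, this costs $O(|T_n|/n)$ when $a=1/2$ and $O(|\hat W|/\sqrt n)$ when $a>1/2$, locally uniformly in $t$. Both tend to zero, which proves Theorem \ref{weak}.\qed

\begin{thebibliography}{99}
\small
\bibitem{BHZ} Z.~D. Bai, F. Hu and L.-X. Zhang. Gaussian approximation theorems for urn models and their applications. \emph{Ann. Appl. Probab.} 12:1149--1173, 2002.
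\bibitem{Bercu} B. Bercu. A martingale approach for the elephant random walk. \emph{J. Phys. A} 51:015201, 2018.
\bibitem{Bertenghi} M. Bertenghi. Asymptotic normality of superdiffusive step-reinforced random walks. arXiv:2101.00906.
\bibitem{BRO} M. Bertenghi and A. Rosales-Ortiz. Joint invariance principles for random walks with positively and negatively reinforced steps. \emph{J. Stat. Phys.}, 2022. arXiv:2109.11298.
\bibitem{BertoinU} J. Bertoin. Universality of noise reinforced Brownian motions. \emph{Progress in Probability} 77, Birkh\"auser, 2021.
\bibitem{BertoinC} J. Bertoin. Counterbalancing steps at random in a random walk. \emph{J. Eur. Math. Soc.} 26:2655--2677, 2024.
\bibitem{CGS} C.~F. Coletti, R. Gava and G.~M. Sch\"utz. A strong invariance principle for the elephant random walk. \emph{J. Stat. Mech.} 123207, 2017.
\bibitem{DFHM} J. Dedecker, X. Fan, H. Hu and F. Merlev\`ede. Rates of convergence in the central limit theorem for the elephant random walk with random step sizes. \emph{J. Stat. Phys.}, 2023. arXiv:2302.06311.
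\bibitem{Freedman} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3:100--118, 1975.
\bibitem{Goldstein} S. Goldstein. Maximal coupling. \emph{Z. Wahrsch. Verw. Gebiete} 46:193--204, 1979.
\bibitem{HMS} M. Hairer, J.~C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149:223--259, 2011.
\bibitem{HH} P. Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{HZ} Z. Hu and Y. Zhang. Strong limit theorems for step-reinforced random walks. \emph{Stochastic Process. Appl.}, 2024. arXiv:2311.15263.
\bibitem{JS} J. Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, 2003.
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I, II. \emph{Z. Wahrsch. Verw. Gebiete} 32:111--131, 1975, and 34:33--58, 1976.
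\bibitem{LS} M. Lifshits and E. Setterqvist. Energy of taut strings accompanying Wiener process. \emph{Stochastic Process. Appl.}, 2015. arXiv:1405.1651.
\bibitem{Major} P. Major. The approximation of partial sums of independent RV's. \emph{Z. Wahrsch. Verw. Gebiete} 35:213--220, 1976.
\bibitem{Prod} A. Prodhomme. Strong Gaussian approximation of metastable density-dependent Markov chains on large time scales. arXiv:2010.06861.
\bibitem{Rog} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.} 6:94--97, 1961.
\bibitem{ST} G.~M. Sch\"utz and S. Trimper. Elephants can always remember: exact long-range memory effects in a non-Markovian random walk. \emph{Phys. Rev. E} 70:045101, 2004.
\bibitem{Villani} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem{Z1} A.~Yu. Zaitsev. Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. \emph{ESAIM Probab. Stat.} 2:41--108, 1998.
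\bibitem{Z2} A.~Yu. Zaitsev. Estimates for the strong approximation in multidimensional central limit theorem. \emph{Proceedings of the ICM}, Beijing, 2002. arXiv:math/0304373.
\bibitem{Zhang} L.-X. Zhang. A stochastic algorithm approach for the elephant random walk with applications. arXiv:2405.12495.
\end{thebibliography}
\end{document}
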